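\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}

\title{Recovery of moving interfaces and discontinuous wave speeds\\ from exterior dynamic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a wave speed $c(t,x)$ that jumps across moving interfaces inside a ball $\Omega\subset\RR^n$, $n\ge3$. Both the speed and the interfaces are unknown, and waves may be generated and recorded only outside $\Omega$. We prove that these data determine the speed and the interfaces, provided the motion eventually stops and a geometric condition on first arrivals holds. No analyticity in time is assumed, and the interfaces need not be convex or nested. The condition holds for weak contrasts across interfaces of any shape, and near radially decreasing speeds of any contrast. The proof is by layer stripping in time, with a scattering control that cancels the singularities of a plane wave at the current layer.
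\end{abstract}

\section{Introduction}

A basic inverse problem is to find the wave speed in a body from measurements made outside it. For speeds independent of time, much is known. Smooth speeds are recovered by the boundary control method of Belishev \cite{Bel}, which rests on the unique continuation theorem of Tataru \cite{Tat}. Speeds with jumps are recovered by the scattering control method of Caday, de Hoop, Katsnelson and Uhlmann \cite{CHKU1,CHKU2}. In elasticity the available unique continuation is too weak for that method, and the same authors replaced it in \cite{CHKU3} by layer stripping under a convex foliation condition. Their idea is to use the part of the medium already recovered to design an additional wave, the tail, which cancels unwanted branches of the probing wave at the current layer. Reflected waves then identify the jumps. See \cite{SUV,BHKU} for further developments.

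Sharp unique continuation is also lost when the coefficients depend on time \cite{Ali}, unless the dependence is analytic, a case treated by Eskin \cite{Esk}. Alexakis, Feizmohammadi and Oksanen \cite{AFO} recover time-dependent potentials under curvature bounds. For the leading coefficients, Oksanen, Rakesh and Salo proved rigidity of the Minkowski metric \cite{ORS1} and semiglobal uniqueness \cite{ORS2}. Related recent work includes the stability theorem \cite{FO}, uniqueness in a class conformal to product metrics \cite{CJLT}, and the counterexamples \cite{OS}. All of these concern smooth metrics. Impenetrable moving obstacles in a known background were studied by Cooper and Strauss \cite{CS}, Stefanov \cite{Ste}, and Eskin and Ralston \cite{ER}.

We know of no uniqueness theorem for an unknown time-dependent medium with unknown, penetrable, moving interfaces, and that is the problem treated here. The equation is
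\[
Lv:=\p_t(c^{-2}\p_tv)-\Delta v=f ,
\]
where $c=c(t,x)$ is piecewise smooth and equals $1$ outside a ball $\Omega$. Put $\Omega^e=\RR^n\setminus\overline\Omega$. If $v$ is the solution that vanishes for $t\ll0$, the \emph{exterior measurement operator} is
\[
\mathcal F:\ f\mapsto v|_{\RR\times\Omega^e},\qquad f\in C_c^\infty(\RR\times\Omega^e).
\]
The following is our result. Its precise form is Theorem \ref{thm:main}.

\begin{theorem}
Let $c_1,c_2$ be piecewise smooth speeds with subsonic moving interfaces, both independent of $t$ for large $t$, and suppose they satisfy the transparency condition of Section \ref{s:geom}. If $\mathcal F_1=\mathcal F_2$, then the interfaces coincide and $c_1=c_2$.
\end{theorem}

We follow the strategy of \cite{CHKU3}, but our layers are time slices, removed from the future towards the past. Every slice cuts across the interfaces, so they cannot be leaves of the foliation. The main difficulty is at these intersections, where the speeds on both sides and the position of the interface must be found together. There we add to a plane wave a tail, launched from the known region along the transmitted and the reflected rays. The sum has no wave front singularities and vanishes on the transmitted front. An estimate for this sum controls the speed on one side, a wave crossing in the opposite sense controls the other side, and the intersection of the reflected and transmitted fronts locates the interface.

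Several other ingredients are borrowed. Weighted estimates on the fronts of delayed plane waves, integrated over the delay, were used for lower order coefficients by Krishnan, Rakesh and Senapati \cite{KRS}. They descend from the method of Bukhgeim and Klibanov \cite{BK}. Joining two waves along a common front appears in Rakesh and Salo \cite{RS}. Our interface estimate is of the type introduced by Kreiss \cite{Kre} and Sakamoto \cite{Sak}, and its use for an unknown moving surface goes back to Majda's work on shocks \cite{Maj}.

\section{The data map}

This section fixes the class of media and records the properties of the direct problem.

\subsection{Geometric setup}
Let $n\ge3$ and $\Omega=\{|x|<R\}$. We write $y=(t,x)$. The symbols $\nabla,\Delta$ act in $x$, and $d$ is the differential in $y$. Given a smooth hypersurface $\Gamma$, a function is \emph{piecewise smooth} if it is smooth off $\Gamma$ and smooth up to $\Gamma$ from each side.

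\begin{definition}\label{def:medium}
A \emph{medium} consists of a smooth embedded hypersurface $\Gamma\subset\RR\times\Omega$, closed in $\RR^{1+n}$ and possibly disconnected, and a piecewise smooth function $c$. We require that $c$ lie between two positive constants, that $c=1$ outside $\RR\times\Omega$, and that at each point of $\Gamma$:
\begin{enumerate}
\item[(a)] the one-sided limits $c^+,c^-$ are different;
\item[(b)] the conormal $(\nu_t,\nu_x)$ satisfies $|\nu_t|<c^\pm|\nu_x|$.
\end{enumerate}
The medium is \emph{at rest} for $t\ge T$ if $c$ is independent of $t$ there.
\end{definition}

Condition (b) says that the interfaces move more slowly than the waves on either side. On $\Gamma$ we set $c=\max(c^+,c^-)$. We put $m=c^{-2}$ and $A(\xi,\eta)=m\xi_t\eta_t-\xi_x\cdot\eta_x$.

A Lipschitz curve $t\mapsto(t,x(t))$ is \emph{causal} if $|\dot x|\le c$ almost everywhere. Since $c$ is upper semicontinuous, uniform limits of causal curves are causal. A \emph{phase} is a continuous, piecewise smooth function $\psi$ with $\p_t\psi=c|\nabla\psi|>0$ on each side of $\Gamma$. Its \emph{rays} are the integral curves of
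\[
Y_\psi=\p_t-c\,|\nabla\psi|^{-1}\nabla\psi\cdot\nabla ,
\]
which is a positive multiple of $A(d\psi,\cdot)$.

A phase is nondecreasing along causal curves in its domain. Off $\Gamma$ this is the Cauchy--Schwarz inequality. At almost every time spent on $\Gamma$ the velocity is tangent to $\Gamma$, and the same inequality applies on the faster side. If $Y_\psi$ is transversal to $\Gamma$ from both sides, this argument also shows that $\psi$ is constant only along rays.

\subsection{Waves in a moving medium}
It is convenient to integrate once in time. If $Lv=\p_tF$, then $u=\int_{-\infty}^tv$ solves
\[
Pu:=m\,\p_t^2u-\Delta u=F .
\]
The next lemma is standard. We indicate its proof in Appendix \ref{app:direct}.

\begin{lemma}\label{l:direct}
The following statements hold, as do their time reversals.
\begin{enumerate}
\item[(i)] For compactly supported $f\in L^2$, the equation $Lv=f$ has a unique solution in $C(\RR;H^1)\cap C^1(\RR;L^2)$ vanishing for $t\ll0$, and it depends continuously on $f$. Hence $Pu=F$ has a solution $u\in H^2_{\rm loc}$ vanishing for $t\ll0$ whenever $F$ has compact support and $F,\p_tF\in L^2$.
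\item[(ii)] If $F$ is piecewise smooth with compact support, there is such a solution which is $C^1$ and piecewise smooth. It depends smoothly on any parameter on which $F$ depends smoothly.
\item[(iii)] Let $u\in H^2_{\rm loc}$ vanish for $t\ll0$. If $y\notin\supp Pu$ and no causal curve runs from $\supp Pu$ to $y$, then $u=0$ near $y$.
\end{enumerate}
\end{lemma}

\section{Unique recovery of moving interfaces: the transparency condition}\label{s:geom}

For $\omega\in S^{n-1}$ let $\Pi_\omega=\RR\times\{x\cdot\omega=-R-3\}$. The \emph{delay} of a causal curve starting on $\Pi_\omega$ is the value of $t-x\cdot\omega$ at its initial point. A \emph{fastest path} to $p\in\RR\times\overline\Omega$ is a causal curve from $\Pi_\omega$ to $p$ with the largest possible delay. One exists by compactness.

\begin{definition}\label{def:regular}
The direction $\omega$ is \emph{regular at} $p$ if the following hold.
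\begin{enumerate}
\item[(R1)] There is only one fastest path $\gamma$ to $p$.
\item[(R2)] The path $\gamma$ is a ray of a phase $\psi$, defined near $\gamma$ and equal to $t-x\cdot\omega$ near its initial point. At each point of $\gamma\cap\Gamma$, including $p$ if $p\in\Gamma$, the two limits of $Y_\psi$ cross $\Gamma$ transversally and in the same sense.
\end{enumerate}
\end{definition}

In other words, the first arrival of the plane wave at $p$ travels along a single refracted ray that meets no caustic and does not glance. Nothing is assumed about the other rays.

\begin{definition}\label{def:transparent}
Two media $(c_1,\Gamma_1)$, $(c_2,\Gamma_2)$ are \emph{transparent at} $p$ if some direction is regular at $p$ for both. If $p\in\Gamma_1\cap\Gamma_2$, we ask for two such directions, whose fastest paths for $c_1$ cross $\Gamma_1$ at $p$ in opposite senses.
\end{definition}

We can now state the main theorem.

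\begin{theorem}\label{thm:main}
Let two media be at rest for $t\ge T$ and transparent at every point of $(t_1,T]\times\overline\Omega$, where $-\infty\le t_1<T$. If $\mathcal F_1=\mathcal F_2$, then $\Gamma_1=\Gamma_2$ and $c_1=c_2$ in $\{t>t_1\}$.
\end{theorem}

The final state of the medium is not assumed known. To give examples, call $(c^0,\Gamma^0)$ a \emph{model} if it satisfies Definition \ref{def:medium} except possibly (a). A medium is \emph{$\epsilon$-close} to the model if some time-preserving diffeomorphism $\Phi$, equal to the identity outside $\RR\times\Omega$, maps $\Gamma^0$ onto $\Gamma$, and both $\Phi-\mathrm{id}$ and $c\circ\Phi-c^0$ have $C^3$ norm at most $\epsilon$ on each side of $\Gamma^0$.

\begin{prop}\label{p:examples}
Let $(c_j^0,\Gamma_j^0)$, $j=1,2$, be models of one of the following kinds.
\begin{enumerate}
\item[(a)] $c_1^0=c_2^0=1$, and $\Gamma^0_1,\Gamma^0_2$ are arbitrary.
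\item[(b)] Both models are rotationally symmetric in $x$, and both speeds are nonincreasing in $|x|$.
\end{enumerate}
For every compact time interval $J$ there is $\epsilon>0$ such that any two media $\epsilon$-close to these models are transparent on $J\times\overline\Omega$.
\end{prop}

The proof is in Appendix \ref{app:examples}. Case (a) allows any number of moving inclusions of any shape, with weak contrast. Case (b) allows any number of pulsating layers, with any contrast.

\begin{rem}\label{r:open}
Regularity is an open condition in $\omega$, by Lemma \ref{l:open}. The two media are therefore transparent at $p$ if the first satisfies Definition \ref{def:transparent} when paired with itself, and the regular directions of the second are dense.
\end{rem}

\section{Plane-wave parametrix with scattering}

In this section we describe the leading part of a plane wave near a point where its direction is regular. Only one medium is involved.

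\subsection{Plane waves}
Fix $\omega$. Let $\beta=\beta(x\cdot\omega)$ be smooth, equal to $0$ for $x\cdot\omega\le-R-2$ and to $1$ for $x\cdot\omega\ge-R-1$. For $\tau\in\RR$ put
\[
F_\tau=[\p_t^2-\Delta,\beta]\,(t-x\cdot\omega-\tau)_+^2\in H^1_{\rm loc}.
\]
This source is supported in $\RR\times\Omega^e$. Let $u_\tau$ solve $Pu_\tau=F_\tau$ and vanish for $t\ll0$. By Lemma \ref{l:direct}(iii), $u_\tau$ is well defined, and on each compact set it depends only on a compactly supported piece of $F_\tau$. Every point of $\supp F_\tau$ lies on a straight ray from $\Pi_\omega$ with delay at least $\tau$.

\begin{lemma}\label{l:confine}
Suppose $\gamma$ is the only fastest path to $p$, and let $\tau_0$ be its delay.
\begin{enumerate}
\item[(i)] If $\tau>\tau_0$, then $u_\tau=0$ near $p$.
\item[(ii)] For each neighborhood $O$ of $\gamma$ there are a neighborhood $N$ of $p$ and $\epsilon>0$ such that every causal curve from $\Pi_\omega$ to $N$ with delay at least $\tau_0-\epsilon$ stays in $O$.
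\end{enumerate}
\end{lemma}
\begin{proof}
If (i) failed, Lemma \ref{l:direct}(iii) would give a causal curve from $\Pi_\omega$ to $p$ with delay at least $\tau$. If (ii) failed, a limit of curves violating it would be a fastest path to $p$ other than $\gamma$.
\end{proof}

\subsection{Reflection and transmission}
Let $\omega$ be regular at $p$, and let $q\in\gamma\cap\Gamma$. Choose coordinates $(y',r)$ near $q$ such that $\Gamma=\{r=0\}$ and $\gamma$ passes from the \emph{incident side} $r<0$ to the \emph{transmitted side} $r>0$. Write $\psi^{\rm in},\psi^{\rm tr}$ for the restrictions of $\psi$ to the two sides.

On the incident side the eikonal equation has a second solution $\psi^{\rm re}$ equal to $\psi$ on $\Gamma$. It is determined by
\[
d\psi^{\rm re}=d\psi^{\rm in}+\kappa\,dr\quad\text{on }\Gamma,\qquad \kappa=-2A(d\psi^{\rm in},dr)/A(dr,dr)>0 .
\]
This is a phase whose rays leave $\Gamma$, and $\psi^{\rm re}<\psi^{\rm in}$ for small $r<0$. A nonzero real covector cannot be characteristic for two different speeds. Hence
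\begin{equation}\label{e:distinct}
\p_r\psi^{\rm in},\quad\p_r\psi^{\rm re},\quad\p_r\psi^{\rm tr}\quad\text{are pairwise distinct on }\Gamma .
\end{equation}

If $p\in\Gamma$, we define the \emph{outgoing phase} $\chi$ near $p$ to be $\psi^{\rm re}$ on the incident side and $\psi^{\rm tr}$ on the transmitted side. Its rays leave $\Gamma$ on both sides, and $\chi\le\psi$. If $p\notin\Gamma$, we put $\chi=\psi$ and regard a whole neighborhood of $p$ as the transmitted side.

\subsection{Parametrix}

\begin{lemma}\label{l:param}
Let $\omega$ be regular at $p$. There are a neighborhood $N$ of $p$ and an open interval $I$ containing $\psi(N)\cup\chi(N)$ such that
\begin{equation}\label{e:param}
u_\tau(y)=(\psi(y)-\tau)_+^2\,a(y,\tau)+(\chi(y)-\tau)_+^2\,b(y,\tau),\qquad y\in N,\ \tau\in I .
\end{equation}
Here $a,b$ are piecewise smooth in $y$ and smooth in $\tau$, and $a$ does not vanish. The function $b$ is zero on the transmitted side and does not vanish on the incident side.
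\end{lemma}

\begin{proof}
We work in a thin tube about $\gamma$, made of rays of $\psi$ that start on $\Pi_\omega$. The path $\gamma$ does not return to $\{x\cdot\omega\le-R-1\}$ after leaving it, since a straight ray would reach the point of return with a larger delay.

Consider the formal series $\sum_{k\ge2}a_k(\psi-\tau)_+^k/k!$. Off $\Gamma$, it is annihilated by $P$ if
\[
2A(d\psi,da_k)+(P\psi)a_k=-Pa_{k-1},\qquad a_1=0 .
\]
We solve these equations along the rays, starting from $a_2=2$ and $a_k=0$ for $k>2$. At each of the finitely many points $q\in\gamma\cap\Gamma$ we add, on the incident side, a series $\sum_{k\ge2}b_k(\psi^{\rm re}-\tau)_+^k/k!$ obeying the corresponding equations. The sum and its normal derivative are formally continuous if, on $\Gamma$,
\begin{align*}
a_k^{\rm in}+b_k-a_k^{\rm tr}&=0,\\
a_k^{\rm in}\p_r\psi^{\rm in}+b_k\p_r\psi^{\rm re}-a_k^{\rm tr}\p_r\psi^{\rm tr}&=-\p_r(a_{k-1}^{\rm in}+b_{k-1}-a_{k-1}^{\rm tr}).
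\end{align*}
By \eqref{e:distinct} this system determines $b_k$ and $a_k^{\rm tr}$, and $b_2,a_2^{\rm tr}$ are nonzero multiples of $a_2^{\rm in}$. Thus $a_2$ never vanishes. On the incident part of $\gamma$ near $q$ we have $\psi^{\rm re}<\psi(p)$, except at $q$. So, if the tube is thin and $\tau$ is close to $\psi(p)$, each reflected term is supported near its own crossing point and may be extended by zero.

Sum the series by Borel's lemma. The remaining jumps across $\Gamma$, and the error in the equation, vanish to infinite order at the fronts. They are therefore piecewise smooth and supported in $\{\psi\ge\tau\}$. Remove the jumps by subtracting, on one side, a function $j_0(y',\psi-\tau)+rj_1(y',\psi-\tau)$ with the same support property, cut off near $r=0$. Finally multiply by $\beta$. This gives $U_\tau\in H^2_{\rm loc}$ in the tube with
\[
PU_\tau=F_\tau+E_\tau,\qquad \supp U_\tau\cup\supp E_\tau\subset\{\psi\ge\tau\},
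\]
where $E_\tau$ is piecewise smooth and depends smoothly on $\tau$.

Let $\zeta$ be a cutoff supported in the tube and equal to $1$ on a neighborhood $O$ of $\gamma$. Let $S_\tau$ be the solution of $PS_\tau=\zeta E_\tau$ from Lemma \ref{l:direct}(ii). Then
\[
P(u_\tau-\zeta U_\tau+S_\tau)=(1-\zeta)F_\tau-[P,\zeta]U_\tau .
\]
Each point in the support of the right side lies outside $O$ and on a ray from $\Pi_\omega$ with delay at least $\tau$. By Lemmas \ref{l:confine}(ii) and \ref{l:direct}(iii), $u_\tau=U_\tau-S_\tau$ near $p$ for $\tau$ near $\psi(p)$.

A causal curve from $\supp(\zeta E_\tau)$ to a point near $p$ can be prolonged backwards along a ray to $\Pi_\omega$. By Lemma \ref{l:confine}(ii) it stays in $O$, where $\psi$ is nondecreasing along it. Hence $S_\tau$ vanishes near $p$ wherever $\psi<\tau$. Being piecewise smooth, it can be absorbed into the first term of \eqref{e:param} without changing $a$ on the front. Shrinking $I$ and then $N$ completes the proof.
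\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section the two media are at rest for $t\ge T$ and $\mathcal F_1=\mathcal F_2$. A subscript $j$ marks objects belonging to $c_j$.

\subsubsection*{Summary of the proof}
We first recover the medium, and the waves in it, for $t\ge T$. Suppose next that $c_1=c_2$ for $t>t_0$, and let $p$ lie on the slice $t=t_0$. The plane waves agree for $t>t_0$, and so do their incident, reflected and transmitted phases near $p$. We cannot usefully estimate the difference of the plane waves for $t<t_0$, because their singularities might lie in different places.

We therefore cancel these singularities by a control that is the same for both media. The controlled waves are piecewise smooth, and each vanishes on its own transmitted front. The tangential gradient of their difference on that front dominates $c_1-c_2$. On the other hand, an energy estimate with a large parameter bounds this gradient by a small multiple of $c_1-c_2$, plus the gap between the interfaces. The gap is bounded by a small multiple of $c_1-c_2$ through the eikonal equations. Hence both differences vanish near $p$.

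\begin{lemma}\label{l:final}
We have $c_1=c_2$ for $t\ge T$. Moreover, if $c_1=c_2$ for $t>t_0$, then $u_{1,\tau}=u_{2,\tau}$ for $t>t_0$, for every $\omega$ and $\tau$.
\end{lemma}

\begin{proof}
Let $m_j(x)$ be the coefficients for $t\ge T$, and put $R_j(s)=(s^2m_j-\Delta)^{-1}$ for $s>0$. Apply the Laplace transform to waves whose sources are supported in $t>T$. This gives $R_1(s)g=R_2(s)g$ in $\Omega^e$ for all $g\in C_c^\infty(\Omega^e)$. By the resolvent identity,
\[
\int_\Omega(m_1-m_2)\,R_1(s)g\;R_2(s)g'\,dx=0,\qquad g,g'\in C_c^\infty(\Omega^e).
\]
As $s\to0$, the functions $R_j(s)g$ are bounded in $\dot H^1(\RR^n)$ and converge in $L^2(\Omega)$ to the Newtonian potential of $g$. By Runge's theorem, such potentials approximate every entire harmonic function in $L^2(\Omega)$. Following Calder\'on \cite{Cal}, we insert $e^{z\cdot x}$ and $e^{-\bar z\cdot x}$ with $z\cdot z=0$, and find that the Fourier transform of $m_1-m_2$ vanishes.

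For the second claim, note that $w=u_{1,\tau}-u_{2,\tau}$ vanishes in $\RR\times\Omega^e$, by approximating $\p_tF_\tau$ locally by smooth sources. For $t>T$ it solves $m\p_t^2w=\Delta w$ in a ball $B\supset\overline\Omega$ with zero Dirichlet data. Hence
\[
w=\sum_\lambda\big(e_\lambda\cos\lambda t+e'_\lambda\sin\lambda t\big),
\]
where the sum is over distinct frequencies and $e_\lambda,e'_\lambda$ solve $(\Delta+\lambda^2m)e=0$. Averaging against $\cos\lambda t$ and $\sin\lambda t$ over long time intervals shows that $e_\lambda=e_\lambda'=0$ in $B\setminus\overline\Omega$. Unique continuation for Schr\"odinger operators with bounded potential \cite[\S17.2]{Hor} gives $w=0$ for $t>T$. Since $P_1w$ is supported in $\{t\le t_0\}$, the time reversal of Lemma \ref{l:direct}(iii) finishes the proof.
\end{proof}

For the next three results, assume that $c_1=c_2$ for $t>t_0$, and fix $p=(t_0,x_0)$ with $x_0\in\overline\Omega$. By Definition \ref{def:medium}, $\Gamma_j$ is the discontinuity set of $c_j$ and is transversal to the time slices. Therefore $\Gamma_1=\Gamma_2$ in $\{t\ge t_0\}$.

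\begin{lemma}\label{l:phases}
If $\omega$ is regular at $p$ for both media, then $\psi_1=\psi_2$ and $\chi_1=\chi_2$ near $p$ in $\{t\ge t_0\}$. In particular, the transmitted side is the same for both media.
\end{lemma}

\begin{proof}
Suppose $\psi_1(p)>\psi_2(p)$, and take $\tau$ slightly below $\psi_1(p)$. By Lemma \ref{l:confine}(i), $u_{2,\tau}=0$ near $p$. By \eqref{e:param}, $u_{1,\tau}\ne0$ near $p$ on the transmitted side. This contradicts Lemma \ref{l:final}. By symmetry $\psi_1(p)=\psi_2(p)$, so \eqref{e:param} holds for both media with a common $N$ and $I$.

Let $y\in N\setminus\Gamma_1$ have $t>t_0$. Then $\psi_j(y)=\sup\{\tau\in I:u_{j,\tau}(y)\ne0\}$, so the phases $\psi_j$ agree, and so do their rays. On the incident side, $\chi_j(y)$ is the only $\tau\in I$ below $\psi_j(y)$ at which $\tau\mapsto u_{j,\tau}(y)$ fails to be $C^2$. So the phases $\chi_j$ agree too.
\end{proof}

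The next proposition is the scattering control step.

\begin{prop}\label{p:control}
Let $\omega$ be regular at $p$ for both media. After shrinking $N$ and $I$, there are functions $W_j(y,\tau)$ on $N\times I$ that are $C^1$ and piecewise smooth in $y$ relative to $\Gamma_j$, smooth in $\tau$, and such that:
\begin{enumerate}
\item[(i)] $P_jW_j=0$;
\item[(ii)] $W_1=W_2$ for $t\ge t_0$;
\item[(iii)] $W_j(y,\psi_j(y))=0$ and $\p_\tau W_j(y,\psi_j(y))\ne0$ on the transmitted side of $\Gamma_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Take \eqref{e:param} for the first medium and drop the positive parts:
\[
\tilde u_\tau=(\psi_1-\tau)^2a_1+(\chi_1-\tau)^2b_1 .
\]
This function is piecewise smooth, and equals $u_{1,\tau}$ where $\chi_1>\tau$. Let $\zeta\in C_c^\infty(N)$ equal $1$ on a neighborhood $N'$ of $p$. Choose $\delta>0$ and a neighborhood $N''\subset\{t<t_0+\delta\}$ of $p$ so that causal curves of either medium starting in $N''$ stay in $N'$ until time $t_0+2\delta$. Let $\theta(t)$ be smooth, equal to $1$ for $t\le t_0+\delta$ and to $0$ for $t\ge t_0+2\delta$. Define, off $\Gamma_1$,
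\[
K_\tau=\zeta\,m_1\,(\theta''\tilde u_\tau+2\theta'\p_t\tilde u_\tau).
\]
This source is supported where the media agree, so it is piecewise smooth for both. Let $V_{j,\tau}$ solve $P_jV_{j,\tau}=K_\tau$ and vanish for large $t$. By Lemma \ref{l:direct}, $V_{j,\tau}$ is $C^1$, piecewise smooth and smooth in $\tau$, and $V_{1,\tau}=V_{2,\tau}$ for $t\ge t_0$.

The tail is $V_{j,\tau}-\theta u_{j,\tau}$. It vanishes for $t\ge t_0+2\delta$, and in $N'$ its source is $K_\tau-[P_j,\theta]u_{j,\tau}$. By Lemmas \ref{l:final} and \ref{l:phases}, this source vanishes in $N'\cap\{\chi_j>\tau\}$. Since $\chi_j$ is nondecreasing along causal curves, the time reversal of Lemma \ref{l:direct}(iii) gives
\[
V_{j,\tau}=u_{j,\tau}\qquad\text{in }N''\cap\{\chi_j>\tau\}.
\]
On the transmitted side this says that $V_{j,\tau}=(\psi_j-\tau)^2a_j$ for $\tau<\psi_j$. Thus $W_j=\p_\tau V_{j,\tau}$ has the required properties on $N''$.
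\end{proof}

We need an energy estimate that tolerates jumps in $L^2(\Gamma)$. For a function $\phi$, put
\[
\|f\|_\sigma^2=\int e^{2\sigma\phi}|f|^2\,dy,\qquad |f|_\sigma^2=\int_\Gamma e^{2\sigma\phi}|f|^2\,dS .
\]
In volume norms, derivatives are taken off $\Gamma$. The proof of the estimate is deferred to Appendix \ref{app:kreiss}.

\begin{lemma}\label{l:kreiss}
Let $(c,\Gamma)$ be a medium, and let $\phi$ be smooth with $d\phi=dt$ at a point $q$. For all large $\sigma$ and all piecewise smooth $w$ supported in a small fixed neighborhood of $q$,
\[
\sigma\|dw\|_\sigma^2+|dw^+|_\sigma^2+|dw^-|_\sigma^2\le C\big(\sigma^{-1}\|Pw\|_\sigma^2+|dw^+-dw^-|_\sigma^2\big).
\]
Here $dw^\pm$ are the one-sided traces of the full differential, and $w$ need not be continuous across $\Gamma$.
\end{lemma}

\begin{prop}\label{p:local}
If the media are transparent at $p$, then $\Gamma_1=\Gamma_2$ and $c_1=c_2$ near $p$.
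\end{prop}

\begin{proof}
Translate so that $p=0$. There are two cases.

\medskip\noindent\textbf{Interface case: $p\in\Gamma_1\cap\Gamma_2$.} After a rotation, $\Gamma_j=\{x_n=g_j(t,x')\}$ near $p$. Put $r=x_n-g_1$, and let $N$ be a small box in the coordinates $(t,x',r)$. Set
\[
D_j^\pm=\{\pm(x_n-g_j)>0\},\qquad \phi=t-|x'|^2-r^2,\qquad \delta g=g_1-g_2 .
\]
All norms below are taken over $N$ or $\Gamma_1\cap N$, and constants do not depend on $\sigma$ or $\tau$.

If $f_j$ is piecewise smooth relative to $\Gamma_j$, let $f_j^\pm$ be a smooth extension of $f_j|_{D_j^\pm}$ across $\Gamma_j$. Define
\[
\delta f=f_1^\pm-f_2^\pm\quad\text{on }D_1^\pm .
\]
The functions $\delta g,\delta m,\delta\chi,\delta W$ vanish for $t\ge0$. By the mean value theorem in $x_n$,
\begin{equation}\label{e:sliver}
f\text{ smooth and }f=0\text{ on }D_2^\pm\quad\Longrightarrow\quad |f|+|df|\lesssim|\delta g|\ \text{ on }\overline{D_1^\pm}.
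\end{equation}
Our two unknowns are
\[
M=\|\delta m\|_\sigma^2,\qquad G=|\delta g|_\sigma^2 .
\]
Since $\phi$ is largest at $r=0$ on each line parallel to the $x_n$ axis, $\|\delta g\|_\sigma^2\lesssim G$.

Let $\zeta\in C_c^\infty(N)$ equal $1$ near $p$. There is $\epsilon>0$ such that $\phi\le-\epsilon$ on $\{t\le0\}\cap\supp(1-\zeta)$. All errors caused by $\zeta$ will be $O(\mathcal E)$, where $\mathcal E=\sigma e^{-2\sigma\epsilon}$. By transparency there is a common regular direction with transmitted side $D_j^+$, and we work with it first.

\smallskip\emph{Step 1: the position of the interface.} Subtract the eikonal equations for $\chi_1$ and $\chi_2$, using \eqref{e:sliver} for the second. On $D_1^\pm$ this gives
\[
Y\delta\chi=O(|\delta m|+|\delta g|),\qquad Y=A_1(d\chi_1^\pm+d\chi_2^\pm,\cdot).
\]
At $p$, the field $Y$ is a positive multiple of $Y_{\chi_1}$, by Lemma \ref{l:phases}. So for small $N$ it satisfies $Y\phi\gtrsim1$ and points from $\Gamma_1$ strictly into $D_1^\pm$. Integrate the divergence of $e^{2\sigma\phi}(\zeta\delta\chi)^2Y$ over each side. The boundary term has the same sign as the term containing $\sigma Y\phi$, so for large $\sigma$
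\begin{equation}\label{e:transport}
\sigma\|\delta\chi\|_\sigma^2+|\delta\chi^+|_\sigma^2+|\delta\chi^-|_\sigma^2\lesssim\sigma^{-1}(M+G)+\mathcal E .
\end{equation}
On $\Gamma_1$ we have $\chi_1^+=\chi_1^-$, so $\delta\chi^+-\delta\chi^-=\chi_2^--\chi_2^+$ there. The function $\chi_2^--\chi_2^+$ vanishes on $\Gamma_2$, and its $x_n$ derivative is nonzero by \eqref{e:distinct}. Hence $|\delta g|\lesssim|\delta\chi^+|+|\delta\chi^-|$ on $\Gamma_1$, and
\begin{equation}\label{e:gap}
G+\|\delta\chi\|_\sigma^2\lesssim\sigma^{-1}(M+G)+\mathcal E .
\end{equation}

\smallskip\emph{Step 2: energy on the transmitted front.} Fix $\tau$ and put $w=\zeta\,\delta W(\cdot,\tau)$. Proposition \ref{p:control}(i) and \eqref{e:sliver} give $P_1\delta W=O(|\delta m|+|\delta g|)$ off $\Gamma_1$. Since $W_2$ is $C^1$, the function $W_2^+-W_2^-$ and its differential vanish on $\Gamma_2$. So the jumps of $\delta W$ and $d\,\delta W$ across $\Gamma_1$ are $O(|\delta g|)$. Lemma \ref{l:kreiss} now yields
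\begin{equation}\label{e:bulk}
\sigma\|dw\|_\sigma^2+|dw^+|_\sigma^2+\sigma^{-1}\|P_1w\|_\sigma^2\lesssim\sigma^{-1}M+G+\mathcal E .
\end{equation}

On $D_1^+$ let $Z=\nabla-(\nabla\psi_1/\p_t\psi_1)\,\p_t$. Its components are tangent to the level sets of $\psi_1$. The energy current $J=\big(\tfrac12(m_1w_t^2+|\nabla w|^2),\,-w_t\nabla w\big)$ satisfies
\[
\operatorname{div}J=w_tP_1w+\tfrac12(\p_tm_1)w_t^2,\qquad d\psi_1(J)=\tfrac12(\p_t\psi_1)|Zw|^2 .
\]
Integrate the divergence of $e^{2\sigma\phi}J$ over $D_1^+\cap\{\psi_1>\tau\}$. The volume terms and the term on $\Gamma_1$ are bounded by the left side of \eqref{e:bulk}. Thus the integral of $e^{2\sigma\phi}|Zw|^2$ over $D_1^+\cap\{\psi_1=\tau\}$ is bounded by its right side.

Let $\mathcal Z(y)$ be the value of $Z_y\,\delta W(y,\tau)$ at $\tau=\psi_1(y)$. Integrating in $\tau$ and using the coarea formula, we obtain
\begin{equation}\label{e:flux}
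\int_{D_1^+}e^{2\sigma\phi}|\mathcal Z|^2\,dy\lesssim\sigma^{-1}M+G+\mathcal E .
\end{equation}

\smallskip\emph{Step 3: the speed on the transmitted side.} On $D_1^+$ we abbreviate $W_2^+,\psi_2^+$ to $W_2,\psi_2$, so that $\delta\chi=\psi_1-\psi_2$. By Proposition \ref{p:control}(iii), $Z_yW_1=0$ at $\tau=\psi_1(y)$. The function $e(y)=W_2(y,\psi_2(y))$ vanishes on $D_2^+$, so $de=O(|\delta g|)$ by \eqref{e:sliver}. Therefore
\begin{align*}
\mathcal Z(y)&=-(Z_yW_2)(y,\psi_2(y))+O(|\delta\chi|)\\
&=(\p_\tau W_2)(y,\psi_2(y))\,Z\psi_2(y)+O(|\delta\chi|+|\delta g|).
\end{align*}
The factor $\p_\tau W_2$ is bounded away from zero. By the definition of $Z$ and the two eikonal equations,
\[
|\nabla\psi_2|=\sqrt{m_1^+}\,\p_t\psi_2+O(|Z\psi_2|),\qquad |\nabla\psi_2|=\sqrt{m_2^+}\,\p_t\psi_2+O(|\delta g|).
\]
It follows that $|\delta m|\lesssim|\mathcal Z|+|\delta\chi|+|\delta g|$ on $D_1^+$. With \eqref{e:gap} and \eqref{e:flux}, this gives
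\[
\int_{D_1^+}e^{2\sigma\phi}|\delta m|^2\,dy\lesssim\sigma^{-1}(M+G)+\mathcal E .
\]

\smallskip\emph{Step 4: conclusion.} The second regular direction has transmitted side $D_j^-$, and it gives the same bound on $D_1^-$. Adding the two bounds and \eqref{e:gap}, we find $M+G\lesssim\sigma^{-1}(M+G)+\mathcal E$. Hence $M+G\lesssim\sigma e^{-2\sigma\epsilon}$ for all large $\sigma$. Letting $\sigma\to\infty$ shows that $\delta m$ and $\delta g$ vanish where $\phi>-\epsilon/2$, which is a neighborhood of $p$.

\medskip\noindent\textbf{Smooth case: $p\notin\Gamma_1\cup\Gamma_2$.} Take $\phi=t-|x|^2$ and a neighborhood $N$ that meets neither interface. All of $N$ is the transmitted side, so one direction suffices. Steps 1--4 apply with $\delta g=0$ and without boundary terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_0$ be the infimum of those $s>t_1$ for which $c_1=c_2$ in $\{t>s\}$. By Lemma \ref{l:final}, $t_0\le T$. Suppose, for contradiction, that $t_0>t_1$. Proposition \ref{p:local} shows that the media agree near each point of the compact set $\{t_0\}\times\overline\Omega$. They also agree outside $\RR\times\Omega$. Hence they agree for $t>t_0-\epsilon$ with some $\epsilon>0$, contrary to the choice of $t_0$.
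\end{proof}

\section{Discussion}

Since $L$ is formally symmetric, the transpose of $\mathcal F$ is the exterior operator for solutions that vanish for large $t$. Theorem \ref{thm:main} therefore also holds for media that are initially at rest, with transparency imposed on their time reversals. Once the final state is known, the proof uses only the plane waves whose directions occur in Definition \ref{def:transparent}. By Lemma \ref{l:open}, finitely many directions suffice on a compact time interval.

We have not proved uniqueness without a geometric hypothesis. Transparency is a condition on the pair of media, and it can fail, for example when all first arrivals at a point must creep around slow inclusions. The second direction at an interface is used because the incident and reflected waves overlap on the incident side, so that the controlled wave has no known zero set there. We do not know whether either requirement can be removed. Interfaces that collide or have corners are also not covered.

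\appendix

\section{Proof of Lemma \ref{l:direct}}\label{app:direct}

By Definition \ref{def:medium}(b), there is a smooth field $X=\p_t+b\cdot\nabla$ that is tangent to $\Gamma$, with $|b|<c$ on both sides and $b=0$ outside $\RR\times\Omega$. In the coordinates given by its flow, the interfaces are stationary. The equation is then in divergence form, with a positive definite spatial part and with coefficients that are smooth in $t$ with values in $L^\infty$. The mixed second order terms cancel in the energy identity with multiplier $Xv$. The Galerkin method and regularization in time, as in \cite[Chapter 3, \S8]{LM}, give the first assertion of (i). They also justify the energy identity, with Lipschitz weights, for local $H^1$ solutions. For $u=\int_{-\infty}^tv$ we have $\Delta u=m\p_tv-F$, so $u\in H^2_{\rm loc}$.

For (ii), recall that $\Gamma$ is noncharacteristic. Solving for Taylor coefficients at $\Gamma$ gives a compactly supported, piecewise smooth $U\in C^1$ such that $F-PU$ is smooth. We may thus assume that $F$ is smooth. Differentiating along $X$ shows that all $X^kv$ have finite energy. Elliptic regularity for transmission problems, with $t$ as a parameter, shows that $v$ is piecewise smooth. Applied to $\Delta u=m\p_tv-F$, it shows the same for $u$, which is also $C^1$. The construction is linear and continuous in $F$, which gives smooth dependence on parameters.

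For (iii), let $K=\supp Pu$, and let $c_k$ be bounded Lipschitz functions decreasing to $c$. By compactness of causal curves, for large $k$ no $c_k$-causal curve runs from $K$ to $y$. Let $\rho(y')$ be the least distance from $K$ to a $c_k$-causal curve ending at $y'$, the curves starting at a fixed time before which $u=0$. The function $\rho$ is locally Lipschitz and nonincreasing along causal curves. It vanishes on $K$ and is positive at $y$. Writing $y=(t_y,x_y)$, put
\[
g=\big(\min\{\rho-\rho(y)/2,\ 1+(t_y-t)\sup c-|x-x_y|\}\big)_+ .
\]
Then $\p_tg+c|\nabla g|\le0$ almost everywhere, and $v=\p_tu$ solves $Lv=0$ near $\supp g$. Use the multiplier $gXv$. There is no interface term because $X$ is tangent to $\Gamma$, and the term containing $dg$ has a favorable sign. Gr\"onwall's inequality gives $dv=0$ on $\{g>0\}$. This set contains the vertical half-line below each of its points, so $u=0$ on it. \qed

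\section{Proof of Lemma \ref{l:kreiss}}\label{app:kreiss}

If $q\notin\Gamma$, the lemma is the usual weighted energy estimate. Otherwise choose coordinates $(y',r)$ with $\Gamma=\{r=0\}$. We extend the coefficients and the covector field $d\phi$ from a small neighborhood of $q$, keeping them close to their values at $q$ and constant at infinity. Put
\[
z=e^{\sigma\phi}w,\qquad P_\sigma=e^{\sigma\phi}Pe^{-\sigma\phi},\qquad \Lambda=(|\xi'|^2+\sigma^2)^{1/2}.
\]
In this appendix $\|\cdot\|$ and $|\cdot|$ are unweighted $L^2$ norms on a half-space and on $\Gamma$. We write $\|z\|_1^2=\|\Lambda z\|^2+\|D_rz\|^2$ and $|z|_1=|\Lambda z|$.

Integration by parts along a tangential field $X$ with $X\phi>0$ gives $\sigma\|w\|_\sigma\lesssim\|Xw\|_\sigma$, and likewise on $\Gamma$. Hence the norms of $z$ just defined are equivalent to the corresponding weighted norms of the derivatives of $w$.

We use tangential pseudodifferential operators with the parameter $\sigma$, and the G\aa rding inequalities for them \cite[\S18.1]{Hor}. In particular, a symbol of order $k$ bounded by $B\Lambda^k$ defines an operator with $\|\Op(a)z\|\le2B\|\Lambda^kz\|$ once $\sigma$ is large, depending on $a$ and $B$.

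\subsection*{One side of the interface}
Consider $r>0$. Multiply $Pw$ by $e^{2\sigma\phi}Yw$, where $Y$ is future timelike and $Yr<0$. The volume term is positive definite in $dw$, and the boundary term has a positive coefficient of $(\p_rw)^2$. Therefore
\begin{equation}\label{e:dirichlet}
\sigma\|z\|_1^2+|D_rz|^2\lesssim E:=\sigma^{-1}\|P_\sigma z\|^2+|z|_1^2 .
\end{equation}

Up to a nonvanishing factor, the principal symbol $A(\xi+i\sigma d\phi,\xi+i\sigma d\phi)$ of $P_\sigma$ is
\[
(\xi_r-\lambda)(\xi_r-\lambda')=(\xi_r-\ell)^2-Q,\qquad \ell=\ell_0+i\sigma\ell_1,\quad Q=Q_1+i\sigma Q_2 .
\]
Here $\ell_0,\ell_1,Q_1,Q_2$ are real polynomials in $(\xi',\sigma)$ of degrees $1,0,2,1$. A complex covector with timelike imaginary part is not characteristic, so the imaginary parts of the roots are at least $c_0\sigma$ in modulus, for some $c_0>0$. They have opposite signs at $\xi'=0$, because $A(d\phi,d\phi)>0>A(dr,dr)$, and hence everywhere. Let $\lambda$ be the root with $\operatorname{Im}\lambda\ge c_0\sigma$. Both roots extend continuously to $\sigma=0$, and they are smooth where $Q\ne0$.

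Given $\epsilon\in(0,1)$, choose a homogeneous cutoff $h$, with $0\le h\le1$, equal to $1$ where $|Q|\le\epsilon^2\Lambda^2$ and to $0$ where $|Q|\ge4\epsilon^2\Lambda^2$. Then $\lambda_\epsilon=h\ell+(1-h)\lambda$ is a smooth symbol with $|\lambda_\epsilon-\lambda|\le2\epsilon\Lambda$. We claim that for $\sigma\ge\sigma(\epsilon)$,
\begin{equation}\label{e:dn}
|D_rz-\Op(\lambda_\epsilon)z|^2\le C\epsilon^{1/2}|z|_1^2+C_\epsilon\sigma^{-1}\|P_\sigma z\|^2 .
\end{equation}
Constants without the subscript $\epsilon$, including those implicit in $\lesssim$, are independent of $\epsilon$. Put
\[
z_h=\Op(h)z,\qquad Z_1=\Op(1-h)D_rz-\Op((1-h)\lambda)z,\qquad Z_2=(D_r-\ell)z_h .
\]
Then $D_rz-\Op(\lambda_\epsilon)z$ differs from $Z_1+Z_2$ by a term of boundary norm at most $C_\epsilon\sigma^{-1}|z|_1$. It is enough to bound the two traces.

\smallskip\emph{Away from glancing.} Interpolate between $\lambda'$ and $-i\Lambda$ to get a smooth symbol $\tilde\lambda$ that equals $\lambda'$ on $\supp(1-h)$ and satisfies $\operatorname{Im}\tilde\lambda\le-c_1\sigma$ with $c_1>0$. The symbol calculus gives
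\[
\|(D_r-\Op(\tilde\lambda))Z_1\|\le C_\epsilon(\|P_\sigma z\|+\|z\|_1).
\]
Integrate $\p_r\|Z_1(\cdot,r)\|^2$ over $r>0$ and apply the sharp G\aa rding inequality. This yields $|Z_1|^2\le C_\epsilon\sigma^{-1}(\|P_\sigma z\|^2+\|z\|_1^2)$. By \eqref{e:dirichlet}, this is bounded by the right side of \eqref{e:dn} for large $\sigma$.

\smallskip\emph{Near glancing.} We have
\[
(D_r-\ell)Z_2=Qz_h+H,\qquad \|H\|\le C_\epsilon(\|P_\sigma z\|+\|z\|_1).
\]
On $\supp h$ we have $\sigma\lesssim|\lambda-\lambda'|=2|Q|^{1/2}\le4\epsilon\Lambda$. So, for large $\sigma$,
\[
\|\Lambda^{-1}Qz_h\|+\|\Lambda^{-1}Q_1z_h\|\lesssim\epsilon^2\|z\|_1,\qquad \sigma\|z_h\|\lesssim\epsilon\|z\|_1,\qquad\|z_h\|_1\lesssim\|z\|_1 ,
\]
and the same bounds hold on $\Gamma$. Also $|Z_2|^2\lesssim E$ by \eqref{e:dirichlet}. Integrating by parts in $\|Z_2\|^2=((D_r-\ell)z_h,Z_2)$ gives
\begin{align*}
\sigma\|Z_2\|^2&\lesssim\sigma|(z_h,Qz_h+H)|+\sigma^2\|z_h\|\|Z_2\|+\sigma|z_h||Z_2|\\
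&\lesssim E_\epsilon:=\epsilon E+C_\epsilon\sigma^{-1}\|P_\sigma z\|^2 .
\end{align*}
Next, since $\ell_0$ is real,
\[
|Z_2|^2=-2\operatorname{Re}(\p_rZ_2,Z_2)=-2\operatorname{Re}\big(i(Qz_h+H),Z_2\big)+O(\sigma\|Z_2\|^2).
\]
The term containing $H$ is $O(E_\epsilon)$. The term containing $\sigma Q_2$ is $O(\sigma\|z\|_1\|Z_2\|)=O(E^{1/2}E_\epsilon^{1/2})$. Since $Q_1$ and $\ell_0$ are real, another integration by parts gives
\[
|\operatorname{Re}(iQ_1z_h,Z_2)|\lesssim|(Q_1z_h,z_h)_\Gamma|+\|z\|_1^2+\sigma|(Q_1z_h,\ell_1z_h)|\lesssim E_\epsilon .
\]
Thus $|Z_2|^2\lesssim\epsilon^{1/2}E+\epsilon^{-1/2}E_\epsilon$, which proves \eqref{e:dn}.

\subsection*{Coupling the two sides}
Let $\lambda^+$ be the root just used. On $r<0$ the same estimates hold with the root $\lambda^-$ of that side which lies in the lower half-plane.

We have $\lambda^+\ne\lambda^-$ whenever $\sigma\ge0$ and $(\xi',\sigma)\ne0$. Indeed, equality would force $\sigma=0$ and a real common root. That would give a nonzero real covector characteristic for both $c^+$ and $c^-$, which is impossible. By homogeneity and compactness, $|\lambda^+-\lambda^-|\gtrsim\Lambda$.

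For small $\epsilon$ the same lower bound holds for $\lambda_\epsilon^+-\lambda_\epsilon^-$. By G\aa rding's inequality and \eqref{e:dn} on both sides, for large $\sigma$,
\begin{align*}
|z^+|_1&\lesssim|\Op(\lambda_\epsilon^+-\lambda_\epsilon^-)z^+|\\
&\lesssim|z^+-z^-|_1+|D_rz^+-D_rz^-|+\epsilon^{1/4}(|z^+|_1+|z^-|_1)+C_\epsilon\sigma^{-1/2}\|Pw\|_\sigma .
\end{align*}
The first two terms on the right are $O(|dw^+-dw^-|_\sigma)$. Fix $\epsilon$ small enough to absorb the third, using $|z^-|_1\le|z^+|_1+|z^+-z^-|_1$. Inserting the resulting bound in \eqref{e:dirichlet} on each side proves the lemma. \qed

\section{Proof of Proposition \ref{p:examples}}\label{app:examples}

Definition \ref{def:regular} also makes sense for models. We first show that it is stable.

\begin{lemma}\label{l:open}
Let $\omega$ be regular at $p$ for a model. Then every $\omega'$ near $\omega$ is regular at every $p'$ near $p$, for every medium sufficiently close to the model. If $p'$ is on the interface, the sense of crossing at $p'$ is the same as at $p$.
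\end{lemma}

\begin{proof}
Rays solve Hamilton's equations off the interface. At a crossing the tangential part of $d\psi$ is preserved, and by transversality its normal part is a simple root of the eikonal equation. So the perturbed rays from $\Pi_{\omega'}$, and their first derivatives with respect to the initial point, are close to the original ones. They fill a fixed neighborhood $O$ of $\gamma$ without caustics, and their delay defines a phase $\psi'$ satisfying (R2) there.

As the perturbation tends to zero, every limit of fastest paths to $p'$ is a fastest path to $p$ for the model, and so is $\gamma$. These paths therefore lie in $O$ for small perturbations. In $O$ the phase $\psi'$ is nondecreasing on causal curves and constant only on rays. Hence the ray through $p'$ is the only fastest path.
\end{proof}

By Lemma \ref{l:open} and compactness, it suffices to verify Definition \ref{def:transparent} for the two models at each point $p$.

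In case (a), the straight ray is the only fastest path, and $\psi=t-x\cdot\omega$. The backward light cone of $p$ is a null hypersurface, so it is transversal to the timelike hypersurfaces $\Gamma_j^0$. By the parametric transversality theorem, for almost every $\omega$ the ray $p-s(1,\omega)$, $s>0$, is transversal to both. If $p\in\Gamma_j^0$, then $\nu_t+\nu_x\cdot\omega\ne0$ for almost every $\omega$. This quantity takes each sign on an open set, because $|\nu_t|<|\nu_x|$. Hence both senses of crossing occur.

In case (b), write the speed of either model as $c(t,\varrho)$ with $\varrho=|x|$. We show that $\omega$ is regular at each point $p$ whose spatial part lies on the axis $\RR\omega$. Taking $\omega=\pm x/|x|$ then gives both senses of crossing, with the same directions for both models.

Write $x=s\omega+x_\perp$. Since $c(t,|x|)\le c(t,|s|)$, every causal curve is causal for the plane-layered speed $c(t,|s|)$. The delay of the axial rays defines a phase $\psi_0(t,s)$ for that speed, and those rays cross the interfaces transversally. Along a causal curve $\psi_0$ is nondecreasing, and it is constant only if $\dot x=c(t,|s|)\omega$. This proves (R1).

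For (R2) we must exclude caustics. Put $\xi=-\nabla\psi$. The transverse linearization of the ray equations about the axis is
\[
\dot x_\perp=c\,|\xi|^{-1}\xi_\perp,\qquad \dot\xi_\perp=-|\xi|\,\varrho^{-1}(\p_\varrho c)\,x_\perp ,
\]
and both coefficients are nonnegative. When the axial ray crosses an interface located at $s=s(t)$, the quantity $|\xi|(c-\dot s)$ is conserved. Thus $|\xi|$ decreases on entering a faster layer and increases on leaving it. In both cases $\xi$ jumps by a nonnegative multiple of $x/|x|$, so $\xi_\perp$ jumps by a nonnegative multiple of $x_\perp$. Since $\xi_\perp=0$ initially, $|x_\perp|$ never decreases. The axial rays with different delays form a one-dimensional flow, whose Jacobian does not vanish. So there are no caustics along the axis, and (R2) holds. \qed

\end{document}
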